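\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fpf}{\mathcal{F}^{\phi}_p}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Invariant subspaces of integral operators]
{Invariant subspaces of integral operators on weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all invariant subspaces of $(T_gf)(z)=\int_0^z f g'$ on the Fock space $\Fpf$, $0<p<\infty$, when $\phi$ is a regular radial weight and $g$ is any polynomial of degree less than the order of $\phi$. For $\phi(z)=|z|^\alpha$, $\alpha\ge2$, this covers every compact $T_g$. Each invariant subspace is cut out by linear conditions on the derivatives at the origin and at the critical points of $g$, and has at most $\deg g$ generators. A Beurling type theorem and spectral synthesis for $T_g^*$ follow.

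We also prove that the Volterra operator is unicellular for every radial weight with at least Gaussian decay, however irregular, and that this fails for suitable weights of each order between $1$ and $2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\phi:[0,\infty)\to\R$ be continuous with $\phi(r)/\log r\to\infty$, and put $\phi(z)=\phi(|z|)$. For $0<p<\infty$, the Fock space $\Fpf$ consists of the entire functions with
$$\|f\|^p=\int_\C|f|^pe^{-p\phi}\,dm<\infty,$$
where $m$ is area measure. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the relevant variables, $A\asymp B$ means $A\lesssim B\lesssim A$, and $A\sim B$ means $A/B\to1$. Invariant subspaces are always closed. Our subject is the operator
$$T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,$$
which for $g(z)=z$ is the Volterra operator $V$.

Constantin and Pel\'aez \cite{CP} characterized boundedness, compactness and Schatten class membership of $T_g$ for a large class of weights. Much less is known about its invariant subspaces, on any space. Aleman and Korenblum \cite{AK} found those of $V$ on the classical spaces of the disc, and Constantin \cite{C} did so on the classical Fock spaces. In \cite{CP} it is shown, under a monotonicity assumption on the moments of the weight, that the nonzero invariant subspaces of $V$ on $\Fpf$ are
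\begin{equation}\label{standard}
\{f\in\Fpf:\ f^{(l)}(0)=0\ \text{ for }0\le l<k\},\qquad k=0,1,2,\dots
\end{equation}
Further scales of spaces are treated in \cite{AT,BG}. Recently Avelin \cite{Av}, using \cite{ABBH}, obtained the same answer for $T_g$ on $H^p$ when $g$ is a conformal map onto a bounded convex domain. All these symbols are univalent. Otherwise the answer has to be different, since the closure of the polynomials in $g$ is invariant.

We solve the problem for polynomial symbols with arbitrary critical points. For $1<\alpha\le\infty$, we write $\phi\in\mathcal R_\alpha$ if $\phi$ is $C^2$ with $\phi'>0$ for large $r$, and the functions
$$N(r)=r\phi'(r),\qquad \nu(r)=rN'(r)/N(r)$$
satisfy
\begin{equation}\label{class}
\nu(r)\to\alpha,\qquad \frac{\log\nu(r)}{\log N(r)}\to0\qquad(r\to\infty).
\end{equation}
The second condition is automatic if $\alpha<\infty$. For instance, $r^\alpha\in\mathcal R_\alpha$, while $e^{\beta r}$ ($\beta>0$) and $e^{e^r}$ belong to $\mathcal R_\infty$.

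Let $g$ be a polynomial of degree $d\ge1$, and let $\PP$ be the space of polynomials of degree less than $d$. Division of $f'$ by $g'$ shows that every entire $f$ has a unique representation $f=v_0+T_gh$ with $v_0\in\PP$ and $h$ entire. By iteration,
$$f=v_0+T_gv_1+\dots+T_g^{k-1}v_{k-1}+T_g^kh_k,\qquad v_l=v_l(f)\in\PP.$$
Each $v_l(f)$ depends linearly on finitely many derivatives of $f$ at the zeros of $zg'(z)$. We associate with $f$ the formal series
$$\widehat f(t)=\sum_{k\ge0}v_k(f)\,t^k\in\PP[[t]].$$
Here $\PP[[t]]$ is a free module of rank $d$ over $\C[[t]]$, and $\widehat{T_gf}=t\widehat f$. The map $f\mapsto\widehat f$ is injective, because $T_g^kh_k=O(z^k)$ at the origin. For $\M\subset\Fpf$, let $\widehat\M$ be the submodule generated by $\{\widehat f:f\in\M\}$.

\begin{theorem}\label{main}
Let $0<p<\infty$ and $\phi\in\mathcal R_\alpha$, and let $g$ be a polynomial of degree $d$, where $1\le d<\alpha$. Then $T_g$ is compact on $\Fpf$, and its invariant subspaces are exactly the sets
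$$\M=\{f\in\Fpf:\ \widehat f\in\mathcal N\},$$
where $\mathcal N$ is a submodule of $\PP[[t]]$. One can always take $\mathcal N=\widehat\M$.
\end{theorem}

Thus a relation $\widehat f_0=\sum u_i\widehat f_i$ with formal, possibly divergent, coefficients forces $f_0$ to lie in the invariant subspace generated by the $f_i$. This has the following consequences.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, let $\M$ be an invariant subspace of $T_g$.
\begin{enumerate}
\item[$(a)$] $\dim\M/\overline{T_g\M}=\operatorname{rank}\widehat\M\le d$, and a subset of $\M$ generates $\M$ if and only if it spans this quotient. In particular, for $p=2$, $\M$ is generated by $\M\ominus\overline{T_g\M}$.
\item[$(b)$] $\M$ is the common kernel of a family of root vectors of $T_g^*$. For $1<p<\infty$, every invariant subspace of $T_g^*$ is the closed span of the root vectors it contains.
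\item[$(c)$] Every increasing sequence of invariant subspaces of $T_g$ is eventually constant.
\end{enumerate}
\end{corollary}

Neither $d=\alpha$ nor transcendental symbols can be allowed in general; see Section \ref{examples}. The closest precedent for Theorem \ref{main} is Yakubovich's description \cite{Ya}, by formal matrix power series, of the invariant subspaces of certain multiple weighted shifts (see also \cite{Pi}). For $g=z^d$ and $p=2$, the operator $T_g$ is a multiple weighted shift in the monomial basis, but lower order terms in $g$ destroy this structure.

Our proof uses an asymptotically holomorphic Laplace transform, a tool developed for convolution equations by Borichev and by Borichev and Hedenmalm \cite{Bo,BH}. The module $\PP[[t]]$ is a version of the Brieskorn lattice \cite{Br}. The main difficulty is that the transform has $d$ components of exponentially different sizes. We handle this by estimating determinants on a contact set, which is large by the Alexandrov--Bakelman--Pucci argument (see \cite{CC}).

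Our second theorem shows that for $V$ no regularity is needed once the weight decays at least as fast as a Gaussian, and that the exponent $2$ is sharp.

\begin{theorem}\label{volterra}
Let $0<p<\infty$.
\begin{enumerate}
\item[$(a)$] If $\liminf_{r\to\infty}\phi(r)/r^2>0$, then $V$ is compact on $\Fpf$ and its nonzero invariant subspaces are the spaces \eqref{standard}.
\item[$(b)$] For each $1<\alpha<2$ there is a radial subharmonic $\phi$, with $\phi(r)\asymp r^\alpha$ for large $r$, such that $V$ is compact on $\Fpf$ and has a nonzero invariant subspace not of the form \eqref{standard}.
\end{enumerate}
\end{theorem}

Part $(a)$ applies to the whole class $\mathcal I$ of \cite{CP}. It requires neither the monotone shift weights of \cite{Ya} nor the star-shaped weights of \cite{Th}. Part $(b)$ is in the spirit of Nikolskii's non-unicellular weighted shifts \cite{Ni}.

Section \ref{prelim} contains preliminary estimates, and Section \ref{laplace} develops the Laplace transform. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{proof} and illustrated in Section \ref{examples}. Theorem \ref{volterra} is proved, independently, in Section \ref{secV}.

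\section{Preliminaries}\label{prelim}

We write $M_p(r,f)$ for the integral means of $f$. Since they increase with $r$, removing a disc centered at $0$ from the integral defining $\|f\|$ gives an equivalent quasi-norm. The polynomials are dense in $\Fpf$, and
\begin{equation}\label{coef}
|f^{(k)}(0)|\,\|z^k\|/k!\lesssim(k+1)^{1/p}\|f\|.
\end{equation}
Both facts are contained in the dilation argument of \cite[Section 8.1]{CP}, which works for any radial weight.

Until the end of Section \ref{proof} we assume the hypotheses of Theorem \ref{main} and write $T=T_g$. We may suppose that $g(0)=0$ and that $q(z)=zg'(z)$ is monic. Put $N(z)=N(|z|)$,
$$\ep=\frac1{40\max(1,p)},\qquad \Lambda(z)=\frac{N(z)}{q(z)},\qquad \tau(z)=|z|N(z)^{-1/2-\ep}.$$
These functions are used for $|z|\ge r_0$, where $r_0$ is sufficiently large. By \eqref{class}, there is $\eta_0>0$ with $|z|^d\lesssim N(z)^{1-\eta_0}$.

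\subsection{Local estimates}
For entire $f$, set
$$w_f=|f|e^{-\phi},\qquad w_f^*(z)=\Big(\frac1{\tau(z)^2}\int_{D(z,\tau(z))}w_f^p\,dm\Big)^{1/p}.$$

\begin{lemma}\label{local}
Let $|z|\ge r_0$ and $N=N(z)$.
\begin{enumerate}
\item[$(i)$] If $|\zeta-z|\le|z|N^{-1/4}$, then $N(\zeta)\asymp N$ and
$|\Lambda(z)/\Lambda(\zeta)-1|\lesssim N^\ep|\zeta-z|/|z|$.
\item[$(ii)$] For entire $f$,
$$w_f(z)\lesssim w_f^*(z),\qquad |zf'(z)/N-f(z)|\,e^{-\phi(z)}\lesssim N^{-1/2+\ep}w_f^*(z).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $N^{-1/4}$ with respect to $\log r$ is $-\nu N^{-1/4}/4=o(1)$, and $|z||\nabla\log\Lambda|\lesssim\nu\le N^\ep$. This gives $(i)$.

We have $2\partial\phi=N/z$ and $|\nabla^2\phi|\lesssim\nu N/|z|^2$. By Taylor's formula, the function $G(\zeta)=f(\zeta)e^{-\phi(z)-N(\zeta-z)/z}$ satisfies $|G|\asymp w_f$ on $D(z,\tau(z))$. The sub-mean value estimates for $G(z)$ and $G'(z)$ give $(ii)$.
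\end{proof}

In particular,
\begin{equation}\label{point}
|zf'|e^{-\phi}\lesssim Nw_f^*,\qquad w_f^*\lesssim N^{2/p}\|f\|.
\end{equation}
If $\rho>0$ satisfies $\rho(\zeta)\asymp\rho(z)$ for $\zeta\in D(z,\tau(z))$, then Fubini's theorem gives, uniformly in $r\ge r_0$,
\begin{equation}\label{fubini}
\int_{|z|\ge2r}\rho\,(w_f^*)^p\,dm\lesssim\int_{|z|\ge r}\rho\,w_f^p\,dm.
\end{equation}

\begin{lemma}\label{powers}
$T$ is compact on $\Fpf$, and $\|T^k\|\lesssim k^{-ck}$ for some $c>0$. For $0<p_1,p_2<\infty$, the map $T^k:\mathcal F^\phi_{p_1}\to\mathcal F^\phi_{p_2}$ is bounded when $k$ is large.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $w_{Tf}\lesssim N^{-\eta_0}w_f+N^{-1/2+\ep}w_{Tf}^*$. Given $\eta>0$, integrate outside a large disc, apply \eqref{fubini} and absorb the last term. For polynomials $f$ we get
$$\|Tf\|^p\le\eta\|f\|^p+C_\eta\sup_{|z|\le C_\eta}|f|^p.$$
Density and Montel's theorem show that $T$ is compact.

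Let $X_s$ be the space of entire functions with $\sup_{|z|\ge r_0}N^{-s}w_f<\infty$. For large $s$ we have continuous inclusions $X_{-s}\subset\Fpf\subset X_s$. For each real $s$, $(N^{s-\eta_0}e^\phi)'\gtrsim r^{d-1}N^se^\phi$ when $r$ is large, so $T:X_s\to X_{s-\eta_0}$ is bounded. This proves the last assertion, and reduces the estimate of $\|T^k\|$ to the space $X_0$, which we norm by $\sup_\C w_f$.

Choose $G(r)=C(r+r^d)$ with $|g'(z)|\le G'(|z|)$. For $x\ge1$, the function $(x+1)G-\phi$ decreases on $[Cx^C,\infty)$. Since $T^{k+1}f(z)=\frac1{k!}\int_0^z(g(z)-g)^kf\,dg$, we obtain
$$x^k\|T^{k+1}\|_{X_0}\le\sup_r\int_0^re^{x(G(r)-G(s))-\phi(r)+\phi(s)}\,dG(s)\le \exp(C_1x^{C_1}).$$
Now take $x=k^{1/C_1}$.
\end{proof}

It follows that $R_\lambda=(I-\lambda T)^{-1}=\sum\lambda^kT^k$ is entire of finite order and preserves every invariant subspace. The function $F=R_\lambda f$ satisfies
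\begin{equation}\label{ode}
F'-\lambda g'F=f',\qquad F(z)=e^{\lambda g(z)}\Big(f(0)+\int_0^ze^{-\lambda g}\,df\Big).
\end{equation}

\subsection{The maxima of $\re\lambda g-\phi$}
Let $R_0$ be large. For $|\lambda|\ge R_0$, define $r_\lambda\ge r_0$ by $N(r_\lambda)=|\lambda|r_\lambda^d$, and set
$$n=n(\lambda)=|\lambda|r_\lambda^d,\qquad \psi(\lambda)=\frac1d\int_{R_0}^{|\lambda|}n(x)\frac{dx}x .$$
Put $\psi=0$ for $|\lambda|\le R_0$. The derivative of $\log n$ with respect to $\log|\lambda|$ is $\nu/(\nu-d)$, which tends to $\sigma=\alpha/(\alpha-d)$; here $\sigma=1$ if $\alpha=\infty$. Hence $\psi$ is convex in $\log|\lambda|$, and
$$n(2\lambda)\asymp n(\lambda),\qquad |\lambda|=o(n),\qquad\psi\sim n/(d\sigma).$$
Write $u_\lambda=\re\lambda g-\phi$ and $\Psi(\xi)=|\xi|^\sigma/(d\sigma)$.

\begin{lemma}\label{geom}
For $|\lambda|\ge R_0$, the equation $\Lambda(z)=\lambda$ has exactly $d$ solutions $z_j=z_j(\lambda)$ in $|z|\ge r_0$. They are locally $C^1$ functions of $\lambda$. With $\psi_j(\lambda)=u_\lambda(z_j)$, the following hold.
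\begin{enumerate}
\item[$(i)$] $|z_j|\sim r_\lambda$, $N(z_j)\sim n$ and $|\nabla z_j|\lesssim r_\lambda/|\lambda|$.
\item[$(ii)$] $\psi_j=\psi+o(n)$, and $\psi_j(\lambda_*\xi)/n(\lambda_*)\to\Psi(\xi)$ in $C^2(\{|\xi-1|\le1/2\})$ as $\lambda_*\to\infty$.
\item[$(iii)$] For some $c>0$, every $z\in D(z_j,cr_\lambda)$ is joined to $z_j$ by a path of length $\lesssim|z-z_j|$ along which $u_\lambda$ is nondecreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $zq'/q=d+O(1/|z|)$, the set $\{|z|\ge r_0:\lambda q(z)>0\}$ consists of $d$ curves $\Gamma_j$ of the form $\theta=\theta_j(r)$, with $r\theta_j'=O(1/r)$. Their limiting directions are the $d$ directions in which $\lambda z^d>0$. On $\Gamma_j$ we have $\Lambda/\lambda>0$, and the derivative of $\log|\Lambda|$ with respect to $\log r$ is $\nu-d+O(1/r)\ge c>0$. So each $\Gamma_j$ contains exactly one solution. The relation $N(z_j)\sim|\lambda||z_j|^d$ gives the first two claims of $(i)$.

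Next, $\partial_\theta u_\lambda=-\im\lambda q$, and along $\Gamma_j$ the derivative of $u_\lambda$ with respect to $\log r$ is $|q|(|\lambda|-|\Lambda|)$. For $(iii)$, follow the circle through $z$ to $\Gamma_j$, and then follow $\Gamma_j$ to $z_j$.

In logarithmic polar coordinates, the Jacobian matrix of $\Lambda$ is $\diag(\nu-d,-d)+O(1/|z|)$. Hence $z_j$ is $C^1$, and its Jacobian matrix in these coordinates tends to $\diag(1/(\alpha-d),-1/d)$. This completes $(i)$. It also shows that the Jacobian matrix of $\lambda g(z_j)$ tends to $\diag(\sigma,0)$.

Finally, $z_j$ is a critical point of $u_\lambda$, so $2\lambda\partial\psi_j=\lambda g(z_j)\sim n/d$. Radial integration gives $\psi_j\sim\psi$. By the previous paragraph, $2\xi\partial_\xi[\psi_j(\lambda_*\xi)]/n(\lambda_*)\to|\xi|^\sigma/d=2\xi\partial\Psi$ in $C^1$. This proves $(ii)$.
\end{proof}

\subsection{Two lemmas on large sets}
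Let $\langle\cdot\rangle_R$ denote the area mean over $R\le|\lambda|\le2R$. A set $E$ has \emph{density one} if $\langle\chi_E\rangle_R\to1$. We say that $H\to0$ \emph{in density} if $\{|H|<\eta\}$ has density one for every $\eta>0$.

\begin{lemma}\label{liouville}
An entire function $H$ of finite order which tends to $0$ in density vanishes identically.
\end{lemma}

\begin{proof}
Let $v(R)=\max_{|\lambda|\le R}\log^+|H|$. The sub-mean value inequality on discs of radius $R$ gives $v(R)\le o(1)\,v(2R)$. As $v$ grows at most polynomially, $v\equiv0$. Now apply Liouville's theorem.
\end{proof}

\begin{lemma}\label{abp}
Fix a closed disc $B$ and $c>0$. Let $U\in C^2(B)$ satisfy $|U|\le\eta$ and $\Delta U\ge-\eta$. Let $E$ be the set of interior points $\xi_0$ such that
$$U(\xi)\le U(\xi_0)+\nabla U(\xi_0)\cdot(\xi-\xi_0)+c|\xi-\xi_0|^2,\qquad\xi\in B.$$
Then $m(B\setminus E)\to0$ as $\eta\to0$, uniformly in $U$.
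\end{lemma}

\begin{proof}
If $a\in B$ has distance more than $\sqrt{2\eta/c}$ from $\partial B$, then $U-c|\xi-a|^2$ attains its maximum at some $\xi_0\in E$, and $a=\xi_0-\nabla U(\xi_0)/2c$. On $E$, the matrix $I-\nabla^2U/2c$ is positive semidefinite with trace at most $2+\eta/2c$. Its determinant is therefore at most $(1+\eta/4c)^2$. The area formula finishes the proof.
\end{proof}

\section{A Laplace transform}\label{laplace}

For $f\in\Fpf$ and $|\lambda|\ge R_0$, let $\LL f(\lambda)\in\C^d$ have the components
$$\LL_jf(\lambda)=f(0)+\int_0^{z_j(\lambda)}e^{-\lambda g}\,df.$$
Since $\dbar\LL_jf=e^{-\lambda g(z_j)}f'(z_j)\dbar z_j$, relations \eqref{ode}, \eqref{point} and Lemma \ref{geom} give
\begin{equation}\label{dbarL}
e^{\psi_j}|\LL_jf|=w_{R_\lambda f}(z_j),\qquad
e^{\psi_j}|\dbar\LL_jf|\lesssim\frac n{|\lambda|}\,w_f^*(z_j).
\end{equation}

\subsection{Asymptotic expansions}
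For a polynomial $f$ and $\lambda\ne0$, define $L_jf$ by the same formula, integrating to infinity in the $j$th direction in which $\lambda z^d>0$. Then $L_jf=\lambda\int_0^\infty e^{-\lambda g}f\,dg$, and so $L_j(Tf)=\lambda^{-1}L_jf$. Let $S(\lambda):\PP\to\C^d$ be the map $v\mapsto(L_jv)_j$, and fix Euclidean coordinates on $\PP$.

\begin{lemma}\label{period}
For $|\lambda|\ge1$, $S(\lambda)$ is invertible and $\|S(\lambda)^{\pm1}\|\le e^{C|\lambda|}$.
\end{lemma}

\begin{proof}
For $v\in\PP$ we have $\deg(gv)<2d$, so $gv=A_0v+TA_1v$ with linear maps $A_0,A_1$ of $\PP$. Differentiation under the integral sign gives
$$S'=S\big(\lambda^{-1}(I-A_1)-A_0\big).$$
As $\lambda\to0^+$, rescaling gives $\lambda^{k/d}L_j(z^k)\to c_ke^{2\pi ijk/d}$ with $c_k>0$, for $0\le k<d$. Thus $S$ is invertible at one point, and hence at every point. Gronwall's inequality for $S$ and $S^{-1}$, along an arc of the unit circle followed by a ray, gives the bounds.
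\end{proof}

Fix a smooth function $\chi$ which is $0$ for $|\lambda|\le2R_0$ and $1$ for $|\lambda|\ge3R_0$, and put
$$\widetilde f=\chi\,S^{-1}\LL f.$$
This does not depend on the numbering of the curves $\Gamma_j$, so $\widetilde f\in C^1(\C,\PP)$.

\begin{lemma}\label{expansion}
Let $f\in\Fpf$. For every $0<\eta<1$ we have $|\dbar\widetilde f|\le C_\eta\|f\|e^{-\eta\psi}$. For every $k\ge0$,
$$\widetilde f(\lambda)=\sum_{l\le k}v_l(f)\lambda^{-l}+o(|\lambda|^{-k}),\qquad\lambda\to\infty.$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{dbarL}, \eqref{point} and Lemma \ref{period}, because $|\lambda|=o(n)$.

If $f$ is a polynomial, then $f=\sum T^lv_l$ is a finite sum, so $(L_jf)_j=S(\lambda)\widehat f(1/\lambda)$. Integration along $\Gamma_j$ gives $L_jf-\LL_jf=O(e^{-cn})$. Hence the expansion holds for polynomials. For them, the Cauchy--Pompeiu formula gives
$$\lambda^k\widetilde f(\lambda)-\sum_{l\le k}v_l(f)\lambda^{k-l}=\frac1\pi\int_\C\frac{\zeta^k\,\dbar\widetilde f(\zeta)}{\lambda-\zeta}\,dm(\zeta).$$
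For fixed $\lambda$, both sides are continuous in $f\in\Fpf$. The identity therefore holds for all $f$, and its right side tends to $0$ as $\lambda\to\infty$.
\end{proof}

\subsection{From formal relations to estimates}
We now fix $f_0,\dots,f_s\in\Fpf$, $s\ge1$, such that
\begin{equation}\label{relation}
\widehat f_1,\dots,\widehat f_s\ \text{ are independent over }\C[[t]],\qquad
\widehat f_0\in\sum_{i=1}^s\C[[t]]\,\widehat f_i.
\end{equation}
Put
$$D_j(\lambda)=D(z_j,r_\lambda n^{-1/2+3\ep}),\qquad A_\lambda f=\max_j\sup_{D_j(\lambda)}w_f^*.$$

\begin{proposition}\label{key}
There are bounded measurable functions $c_i(\lambda)$ such that
$F_\lambda=R_\lambda\big(f_0-\sum_{i=1}^sc_i(\lambda)f_i\big)$ satisfies
\begin{equation}\label{keyest}
\max_jw_{F_\lambda}(z_j)\lesssim n^{1/2}\sum_{i=0}^sA_\lambda f_i+e^{-n^\ep}
\end{equation}
for $\lambda$ in a set of density one.
\end{proposition}

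\begin{proof}
\emph{Step 1: a rough estimate.}
Let $\Omega=\widetilde f_0\wedge\dots\wedge\widetilde f_s$. By \eqref{relation} and Lemma \ref{expansion}, $\Omega$ decays faster than any power, and $|\dbar\Omega|\le C_\eta e^{-\eta\psi}$ for every $\eta<1$. Hence, for all $k\ge0$,
$$\Omega(\lambda)=\frac1\pi\int_\C\Big(\frac\zeta\lambda\Big)^k\frac{\dbar\Omega(\zeta)}{\lambda-\zeta}\,dm(\zeta).$$
Given $0<\eta<1$, take $k=\lfloor\eta n(\lambda)/d\rfloor$ and $\eta'=kd/n(\lambda)$. By convexity, $|\zeta/\lambda|^k\le e^{\eta'(\psi(\zeta)-\psi(\lambda))}$, so $|\Omega(\lambda)|\le C_\eta e^{-\eta'\psi(\lambda)}$. As $\eta$ is arbitrary,
$|\Omega|\le e^{-\psi+o(n)}$.

Choose $s$ coordinates on which the determinant of $\widehat f_1,\dots,\widehat f_s$ is a nonzero formal series. For large $\lambda$, the corresponding determinant $\delta(\lambda)$ of the $\widetilde f_i$ satisfies $|\delta|\gtrsim|\lambda|^{-C}$. Choose $a_i(\lambda)$ so that these coordinates of $\widetilde f_0-\sum a_i\widetilde f_i$ vanish. By \eqref{relation}, the expansion of $\delta$ divides those of the numerators in Cramer's rule, so the $a_i$ are bounded. Each remaining coordinate is a coordinate of $\Omega$ divided by $\pm\delta$. Thus
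$$\Big|\widetilde f_0-\sum a_i\widetilde f_i\Big|\le e^{-\psi+o(n)}.$$

Put $x_i=(e^{\psi_j}\LL_jf_i)_j\in\C^d$. Lemmas \ref{geom} and \ref{period} now give
\begin{equation}\label{rough}
\Big|\sum_{i=1}^sb_ix_i\Big|=e^{\psi+o(n)}|b|,\qquad
\Big|x_0-\sum_{i=1}^sa_ix_i\Big|\le e^{o(n)},
\end{equation}
uniformly in $b\in\C^s$. Let $\sum c_ix_i$ be the orthogonal projection of $x_0$ onto the span of $x_1,\dots,x_s$, and set
$$\varrho=\Big|x_0-\sum c_ix_i\Big|,\qquad W=|x_1\wedge\dots\wedge x_s|.$$
By \eqref{rough}, $\varrho\le e^{o(n)}$, $W=e^{s\psi+o(n)}$ and $c_i-a_i\to0$. In particular, the $c_i$ are bounded for large $\lambda$; we set them equal to $0$ elsewhere. By \eqref{dbarL}, the left side of \eqref{keyest} is at most $\varrho$. It remains to estimate $\varrho$, and we may assume $s<d$.

For $J\subset\{1,\dots,d\}$, write $\psi_J=\sum_{j\in J}\psi_j$. If $|J|=s+1$, put $\Phi_J=\det(\LL_jf_i)_{j\in J,\,0\le i\le s}$. Then
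\begin{equation}\label{volume}
\varrho^2W^2=\sum_{|J|=s+1}|\Phi_J|^2e^{2\psi_J}.
\end{equation}
The wedge product of $x_0,\dots,x_s$ with one $x_i$, $i\ge1$, omitted has norm at most $|c_i|W+\varrho e^{(s-1)\psi+o(n)}\lesssim W$. The Leibniz rule and \eqref{dbarL} therefore give
\begin{equation}\label{dbarPhi}
e^{\psi_J}|\dbar\Phi_J|\lesssim W\,\frac n{|\lambda|}\sum_{i,j}w_{f_i}^*(z_j).
\end{equation}

\emph{Step 2: the contact set.}
Since $\Delta\Psi(1)>0$, Taylor's formula provides $c>0$ and a closed disc $B$, centered at $1$ and of radius less than $1/4$, with the following property. For every $\xi_0\in B$ there is a holomorphic quadratic polynomial $P$ such that
\begin{equation}\label{levi}
\Psi(\xi)\ge\re P(\xi)+3c|\xi-\xi_0|^2\quad(\xi\in B),\quad\text{with equality at }\xi_0.
\end{equation}
Write $\lambda=\lambda_*\xi$ and $n_*=n(\lambda_*)$, regard all functions as functions of $\xi$, and let $\lambda_*\to\infty$.

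On the concentric disc $2B$ we have $|\dbar\LL f_i|\le e^{-c'n_*}$ for some $c'>0$. Subtracting the Cauchy transform of $\chi_{2B}\dbar\LL f_i$, we obtain holomorphic functions which differ from $\LL f_i$ by $O(e^{-c'n_*})$. Let $W_0$ be defined like $W$ using these functions. By \eqref{rough}, $W_0\sim W$ on $B$. Moreover,
$$W_0^2=\sum_{|I|=s}|h_I|^2e^{2\psi_I}$$
with holomorphic minors $h_I$. Put $U=n_*^{-1}\log W_0-s\Psi$. Then $U\in C^2(B)$ and $U\to0$ uniformly.

By Lemma \ref{geom}$(ii)$, there is $\eta=o(1)$ such that every $\psi_I-sn_*\Psi+\eta n_*|\xi|^2$ is subharmonic. A sum of functions with subharmonic logarithms has a subharmonic logarithm. Hence $\Delta U\ge-4\eta$. By Lemma \ref{abp}, the contact set $E$ of $U$ satisfies $m(B\setminus E)\to0$.

\emph{Step 3: the estimate at a contact point.}
Let $\xi_0\in E\cap\frac12B$ and $|J|=s+1$. The function $\Theta_J=\psi_J-\log W_0$ equals $n_*(\Psi-U+e_J)$, where $e_J\to0$ in $C^2(B)$. By \eqref{levi} and the definition of $E$, there is a holomorphic polynomial $P_J$ with
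$$\Theta_J(\xi)\ge\re P_J(\xi)+cn_*|\xi-\xi_0|^2\quad(\xi\in B),\quad\text{with equality at }\xi_0.$$
Apply the Cauchy--Pompeiu formula to $e^{P_J}\Phi_J$ on $B$. By \eqref{volume}, $|\Phi_J|e^{\Theta_J}\lesssim\varrho\le e^{o(n_*)}$, so the boundary integral is $O(e^{-c''n_*})$ for some $c''>0$. Using \eqref{dbarPhi} and summing over $J$, we get
$$\varrho(\lambda_*\xi_0)\lesssim e^{-c''n_*}+n_*\int_B\frac{e^{-cn_*|\xi-\xi_0|^2}}{|\xi-\xi_0|}\sum_{i,j}w_{f_i}^*\big(z_j(\lambda_*\xi)\big)\,dm(\xi).$$
The kernel has integral $O(n_*^{-1/2})$. If $|\xi-\xi_0|\le n_*^{-1/2+\ep}$, then $z_j(\lambda_*\xi)\in D_j(\lambda_*\xi_0)$. By \eqref{point}, the remaining $\xi$ contribute $O(n_*^Ce^{-cn_*^{2\ep}})$. This proves \eqref{keyest} at $\lambda_*\xi_0$.

A bounded number of discs $\lambda_*\cdot\frac12B$ cover the annulus $R\le|\lambda|\le2R$. So \eqref{keyest} holds on a set of density one.
\end{proof}

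\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{An estimate for the resolvent}
We show next that $R_\lambda f$ is controlled by $f$ and by its own values at the $d$ points $z_j$. Put $\gamma=\min(1,p)$ and
$$\omega_\lambda(z)=|1-\lambda/\Lambda(z)|+N(z)^{-1/2+2\ep}.$$

\begin{lemma}\label{resolvent}
There is $r_1\ge r_0$ such that for large $|\lambda|$, all $f\in\Fpf$ and $F=R_\lambda f$,
\begin{align*}
I_\lambda(F)&:=\int_{|z|\ge2r_1}\omega_\lambda^{p-\gamma}w_F^p\,dm\\
&\lesssim\int_{|z|\ge r_1}\omega_\lambda^{-\gamma}w_f^p\,dm
+r_\lambda^2\,n^{-\frac12+4\ep(1+p)}\Big(A_\lambda f+n^{-1/2}\max_jw_F(z_j)\Big)^p.
\end{align*}
\end{lemma}

\begin{proof}
Write $\omega=\omega_\lambda$. By Lemma \ref{local}$(i)$, $\lambda/\Lambda$ varies on $D(z,\tau(z))$ by at most $CN^{-1/2}(1+\omega(z))\lesssim N^{-2\ep}\omega(z)$. So $\omega\asymp\omega(z)$ on this disc, uniformly in $\lambda$. Let
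$$Q=\{|z|\ge2r_1:\ |1-\lambda/\Lambda|\le N^{-1/2+2\ep}\}.$$
By \eqref{ode},
$$(1-\lambda/\Lambda)F=zf'/N-(zF'/N-F).$$
Outside $Q$, Lemma \ref{local} thus gives $\omega w_F\lesssim w_f^*+N^{-1/2+\ep}w_F^*$. Take $p$th powers, multiply by $\omega^{-\gamma}$ and use \eqref{fubini}. With $C$ independent of $r_1$, we find
\begin{align*}
I_\lambda(F)\le\int_Q\omega^{p-\gamma}w_F^p\,dm&+C\int_{|z|\ge r_1}\omega^{-\gamma}w_f^p\,dm\\
&+C\int_{|z|\ge r_1}\Big(\frac{N^{-1/2+\ep}}\omega\Big)^p\omega^{p-\gamma}w_F^p\,dm.
\end{align*}
The quotient in the last integral is at most $N^{-\ep}$. Fix $r_1$ so large that the part of this term over $|z|\ge2r_1$ is at most $I_\lambda(F)/4$. On $r_1\le|z|\le3r_1$ we have $\omega\asymp|\lambda|$ for large $\lambda$. Since integral means increase, the part over $r_1\le|z|\le2r_1$ is $O(|\lambda|^{-p})I_\lambda(F)$. Also $I_\lambda(F)<\infty$, because $F\in\Fpf$ and $\omega$ is bounded for fixed $\lambda$. So the last term can be absorbed.

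If $z\in Q$, then $z=z_j(\lambda')$ for some $j$, where $\lambda'=\Lambda(z)$ and $|\lambda'/\lambda-1|\le1/2$. By Lemma \ref{geom}, $N(z)\asymp n$ and $|z-z_j(\lambda)|\lesssim r_\lambda n^{-1/2+2\ep}$. The path of Lemma \ref{geom}$(iii)$ lies in $D_j(\lambda)$. Integrating \eqref{ode} along it gives
$$w_F(z)\le w_F(z_j)+\int|f'|e^{-\phi}\,|d\zeta|\lesssim w_F(z_j)+n^{1/2+2\ep}A_\lambda f.$$
Finally, $m(Q)\lesssim r_\lambda^2n^{-1+4\ep}$ and $\omega\asymp n^{-1/2+2\ep}$ on $Q$. These three estimates give the stated bound for the integral over $Q$.
\end{proof}

\begin{proposition}\label{generate}
If \eqref{relation} holds, then $f_0$ belongs to the invariant subspace $\M$ generated by $f_1,\dots,f_s$.
\end{proposition}

\begin{proof}
Let $F_\lambda$ be as in Proposition \ref{key}. We claim that
\begin{equation}\label{small}
I_\lambda(F_\lambda)\to0\quad\text{in density}.
\end{equation}
Since $\omega_\lambda^{-1}\le|\Lambda|/|\Lambda-\lambda|$, we have
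\begin{equation}\label{mean}
\langle\omega_\lambda(z)^{-\gamma}\rangle_R\lesssim\min(1,|\Lambda(z)|/R)^\gamma.
\end{equation}
By dominated convergence, the means of $\int_{|z|\ge r_1}\omega_\lambda^{-\gamma}w_{f_i}^p\,dm$ tend to $0$. Next,
$$r_\lambda^2(A_\lambda f_i)^p\lesssim n^{1+2\ep}\sum_j\int_{2D_j(\lambda)}w_{f_i}^p\,dm.$$
On $2D_j(\lambda)$, Lemma \ref{local}$(i)$ gives $|1-\lambda/\Lambda(z)|\lesssim n^{-1/2+4\ep}$. For fixed $z$, this holds on a proportion $O(n(R)^{-1+8\ep})$ of the annulus $R\le|\lambda|\le2R$. Hence $\langle r_\lambda^2(A_\lambda f_i)^p\rangle_R\lesssim n(R)^{10\ep}$. Now
$$-\tfrac12+4\ep(1+p)+10\ep\le-\tfrac1{20},$$
so \eqref{small} follows from Proposition \ref{key} and Lemma \ref{resolvent}.

\emph{Case $1\le p<\infty$.}
Let $y$ be a bounded functional vanishing on $\M$. By the Hahn--Banach theorem, $y(f)=\int_{|z|\ge2r_1}fe^{-\phi}b\,dm$ for some $b\in L^{p'}$. The function $H(\lambda)=y(R_\lambda f_0)$ is entire of finite order, and $H(\lambda)=y(F_\lambda)$. For $p>1$,
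$$|H(\lambda)|\le I_\lambda(F_\lambda)^{1/p}\Big(\int_{|z|\ge2r_1}\omega_\lambda^{-1}|b|^{p'}dm\Big)^{1/p'},$$
and for $p=1$, $|H(\lambda)|\le I_\lambda(F_\lambda)\|b\|_\infty$. By \eqref{small} and \eqref{mean}, $H\to0$ in density. Lemma \ref{liouville} gives $y(f_0)=H(0)=0$. Hence $f_0\in\M$.

\emph{Case $0<p<1$.}
Let $\mathcal K=\{f\in\Fpf:\widehat f\in\sum_{i=1}^s\C[[t]]\widehat f_i\}$. Every submodule $\mathcal N$ satisfies
\begin{equation}\label{krull}
\mathcal N=\bigcap_k\big(\mathcal N+t^k\PP[[t]]\big)
\end{equation}
by Krull's intersection theorem. So $\mathcal K$ is closed, invariant, and contains $\M$. In this case $I_\lambda(F)\asymp\|F\|^p$, so $\|F_\lambda\|\to0$ along a sequence. Since $F_\lambda\in\mathcal K$ and
$$f_0=\sum c_if_i-\lambda TF_\lambda+F_\lambda,$$
we get $f_0\in\overline{\M+T\mathcal K}$. This applies to every element of $\mathcal K$ in place of $f_0$. By iteration, $\mathcal K=\overline{\M+T^k\mathcal K}$ for all $k$.

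We finish by changing the exponent, as in \cite[Section 8.2]{CP}. Choose $k$ such that $T^k$ maps $\Fpf$ boundedly into $\mathcal F_1^\phi$, and $\mathcal F_1^\phi$ boundedly into $\Fpf$. For $f\in\mathcal K$, the first case shows that $T^kf$ lies in the invariant subspace of $\mathcal F^\phi_1$ generated by $T^kf_1,\dots,T^kf_s$. Therefore $T^{2k}f\in\M$, and $\mathcal K=\M$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Compactness was proved in Lemma \ref{powers}. By \eqref{krull} and the continuity of the maps $v_l$, each set $\{f:\widehat f\in\mathcal N\}$ is closed, and it is clearly invariant.

Conversely, let $\M$ be invariant. If $\M=\{0\}$, use the injectivity of $f\mapsto\widehat f$. Otherwise, since $\C[[t]]$ is a principal ideal domain, $\widehat\M$ is free of some rank $s$, $1\le s\le d$. Choose $f_1,\dots,f_s\in\M$ whose series give a basis of $\widehat\M/t\widehat\M$. By Nakayama's lemma these series form a basis of $\widehat\M$. Proposition \ref{generate} shows that every $f\in\Fpf$ with $\widehat f\in\widehat\M$ belongs to $\M$.
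\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the invariant subspace generated by a set $E$ is $\{f:\widehat f\in\widehat E\}$. In particular, $\overline{T\M}=\{f:\widehat f\in t\widehat\M\}$. Hence $\M/\overline{T\M}\cong\widehat\M/t\widehat\M$, and $(a)$ follows from Nakayama's lemma.

By \eqref{krull}, $\M$ is the common kernel of linear forms each involving finitely many $v_l$. Such a form vanishes on $T^k\Fpf$ for some $k$, so it is a root vector of $T^*$. Together with reflexivity, this gives $(b)$. Part $(c)$ holds because $\PP[[t]]$ is Noetherian.
\end{proof}

\section{Examples}\label{examples}

\textbf{Example 1:} Let $\phi(r)=r^\alpha$, $\alpha\ge2$. By \cite{C,CP}, $T_g$ is compact exactly when $g$ is a polynomial of degree less than $\alpha$. So Theorem \ref{main} applies to every nonzero compact $T_g$. For $\phi(r)=e^{\beta r}$ and $\phi(r)=e^{e^r}$, it applies to every nonconstant polynomial.

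\textbf{Example 2:} In the setting of Theorem \ref{main}, suppose that $g'$ has simple zeros $a_1,\dots,a_{d-1}$. Then $f_1,\dots,f_s$ generate $\Fpf$ if and only if the vectors
$$\big(f_i(0),f_i'(a_1),\dots,f_i'(a_{d-1})\big),\qquad1\le i\le s,$$
span $\C^d$. Indeed, these are coordinates of $v_0(f_i)$.

\textbf{Example 3:} Let $\phi(r)=r^d$, $g=z^d$ and $p=2$. Then $T_g$ is a direct sum of $d$ weighted shifts whose weights tend to $1$. The kernel of an eigenvector of $T_g^*$ with nonzero eigenvalue is an invariant hyperplane which contains no $T_g^k\mathcal F_2^\phi$. By \eqref{krull}, it is not of the form in Theorem \ref{main}. Thus the condition $d<\alpha$ cannot be relaxed to $d\le\alpha$.

\textbf{Example 4:} Let $\phi(r)=e^{2r}$ and $g=e^z$. Then $T_g$ is compact by \cite[Theorem 3]{CP}, and quasinilpotent since it has no eigenvalues. The invariant subspace generated by $1$ consists of periodic functions, so it is proper. If $T_g^{*k}y=0$, then $y$ annihilates $z^l=T_g^k[(e^{-z}\frac{d}{dz})^kz^l]$ for $l\ge k$. If $y$ also annihilates $T_g^l1=(e^z-1)^l/l!$ for $l<k$, then $y=0$. Thus Corollary \ref{cor}$(b)$ fails for this transcendental symbol.

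\section{The Volterra operator with irregular weights}\label{secV}

In this section $\phi$ is only assumed continuous, with $\phi(r)/\log r\to\infty$. Put $m_k=\|z^k\|$ and $\rho_k=m_{k+1}/m_k$. By the Cauchy--Schwarz inequality, $\rho_k$ is nondecreasing.

\begin{lemma}\label{Vcompact}
If $\rho_k=O(k^\kappa)$ for some $\kappa<1$, then $V$ is compact on $\Fpf$.
\end{lemma}

\begin{proof}
If $P$ is a polynomial of degree at most $k$, then $r^{-k}M_p(r,P)$ is nonincreasing. Chebyshev's integral inequality for the measure $r^{kp+1}e^{-p\phi}dr$ gives $\|zP\|\le\rho_k\|P\|$.

Choose $\Phi\in C_c^\infty(1/2,2)$ with $\sum_{l\ge0}\Phi(k/2^l)=1$ for $k\ge1$, and put $\Phi_l(x)=\Phi(x)/(x+2^{-l})$. For $f=\sum a_kz^k$ we have
$$V(f-a_0)=\sum_{l\ge0}2^{-l}zP_lf,\qquad P_lf=\sum_k\Phi_l(k/2^l)a_kz^k.$$
A coefficient multiplier $\Phi_l(k/2^l)$ has norm on $H^p$ bounded in terms of $p$ and finitely many derivatives of $\Phi_l$; see \cite[Theorem B]{CP}. Hence $\|P_lf\|\lesssim\|f\|$ uniformly in $l$. The $l$th term of the series is thus a finite rank operator of norm $O(2^{-l(1-\kappa)})$.
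\end{proof}

\subsection{Proof of Theorem \ref{volterra}$(a)$}
The Gaussian rate enters through the constant $1/2$ in the next lemma. Derivatives are taken from the right.

\begin{lemma}\label{barrier}
Let $B$ be continuous and piecewise $C^1$ on $[1,\infty)$. Suppose that $B'(x)-\log x$ is nonincreasing, and that $B'(x)\ge\frac12\log(x/\log x)-C$ for large $x$. Then there are pairs $(\mu,X)$, with both entries arbitrarily large, such that $B(x)-\mu x$ is nonpositive on $[1,X]$, zero at $X$, and nondecreasing on $[X,\infty)$.
\end{lemma}

\begin{proof}
Let $A(x)=\max_{1\le y\le x}B(y)/y$, and note that $B(x)/x\to\infty$. If $B'\ge A(x)$ on $(x,\infty)$, we can take $\mu=A(x)$ and a point $X\ge x$ with $B(X)=\mu X$. So suppose, for a contradiction, that
\begin{equation}\label{nobarrier}
\inf_{(x,\infty)}B'<A(x)\qquad\text{for all }x\ge x_0.
\end{equation}
Define $a_k=A(x_k)$ and $x_{k+1}=\sup\{x:B'(x)\le a_k+0.1\}$. By \eqref{nobarrier}, $x_k<x_{k+1}<\infty$ and $\delta_{k+1}:=a_{k+1}-a_k>0.1$.

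For $k\ge1$ and $x>x_k$ we have $B'(x)\le a_{k-1}+0.1+\log(x/x_k)$. Integrate this from $x_k$ to a point $\theta x_k\in(x_k,x_{k+1}]$ where $B(x)/x=a_{k+1}$. Since $B(x_k)\le a_kx_k$, we obtain
$$0.1<\delta_{k+1}\le\log\theta-(1-1/\theta)D,\qquad D=\delta_k+0.9>1.$$
It follows that $\theta>1.6$ and $D/\theta<\log\theta/(\theta-1)<0.8$. Therefore
$$\delta_{k+1}+\delta_k\le\log(x_{k+1}/x_k)-0.1.$$
Summation gives $2a_k+\delta_{k+1}+k/10\le\log x_{k+1}+C$. On the other hand, the lower bound for $B'$ gives $\log x_{k+1}\le2a_k+\log a_k+C$ for large $k$. Hence
$$a_{k+1}-a_k+k/10\le\log a_k+C.$$
This implies both $a_k\gtrsim e^{k/10}$ and $a_k=O(k^2)$, which is impossible.
\end{proof}

Assume now that $\phi(r)\ge cr^2-C$. Then $-Ck\le\log m_k\le\frac12k\log k+Ck$ for $k\ge1$. For $l>k$ we have $(l-k)\log\rho_k\le\log m_l-\log m_k$. The choice $l=k\lceil\log k\rceil$ gives $\rho_k\lesssim\sqrt{k\log k}$. In particular, $V$ is compact.

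Let $R$ be the piecewise linear interpolant of $\log m_k$, and put
\begin{equation}\label{defb}
b(x)=x\log x-x-R(x).
\end{equation}
Then $e^{b(k)}\asymp k!/(m_k\sqrt{k+1})$, and each translate $b(\cdot+l)$, $l\ge0$, satisfies the hypotheses of Lemma \ref{barrier}. Write entire functions as $f=\sum\xi_kz^k/k!$, so that $V$ shifts the sequence $(\xi_k)$. Fix $A$ so large that, by \eqref{coef}, $|\xi_k|\lesssim(k+1)^Ae^{b(k)}\|f\|$, and that the Banach space
$$\ell=\Big\{f:\ \sum|\xi_k|(k+1)^Ae^{-b(k)}<\infty\Big\}$$
embeds continuously in $\Fpf$. Since $b'(x)\ge\frac13\log x$ for large $x$, there is $k_1$ with $V^k\Fpf\subset\ell$ for all $k\ge k_1$.

Let $\M\ne\{0\}$ be invariant. Choose $f\in\M$ with a zero of least order $k_0$ at the origin, normalized by $\xi_{k_0}=1$. Choose an integer $l\ge3A$ so large that $B(x)=b(x+l)$ satisfies
$$2j^2|\xi_{k_0+j}|\le e^{B(j)}\qquad(j\ge1).$$
Let $y\in\ell^*$ annihilate $V^kf$ for $k\ge k_1$, and put $y_k=y(z^k/k!)$. For $k>k_2:=\max(2l,k_0+k_1)$,
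$$|y_k|\lesssim e^{-B(k-2l)},\qquad y_k=-\sum_{j\ge1}\xi_{k_0+j}\,y_{k+j}.$$
We claim that $y_k=0$ for $k>k_2$.

If $y_k\ne0$, then, as $\sum1/(2j^2)<1$, there is $j\ge1$ with $|y_k|\le e^{B(j)}|y_{k+j}|$. Repeating this, we obtain positive integers $P_0=k-2l$ and $P_i=P_{i-1}+j_i$, and a constant $C_0$, with
$$B(P_i)\le C_0+B(j_1)+\dots+B(j_i)\qquad(i\ge1).$$
Apply Lemma \ref{barrier} with $\mu>|C_0|$ and $X\ge P_0$, and put $B_\mu(x)=B(x)-\mu x$. Let $i$ be the first index with $P_i>X$. Then $j_1,\dots,j_{i-1}\le X$, so
$$B_\mu(P_i)\le C_0-\mu P_0+B_\mu(j_i)<B_\mu(j_i).$$
But the maximum of $B_\mu$ on $[1,P_i]$ is attained at $P_i$. This contradiction proves the claim.

By the Hahn--Banach theorem in $\ell$, we get $z^k\in\M$ for all $k>k_2$. By density of polynomials, $\M$ contains every function in $\Fpf$ with a zero of order greater than $k_2$ at the origin. Using $f,Vf,\dots,V^{k_2-k_0}f$, we conclude that $\M$ is the space \eqref{standard} with $k=k_0$.\qed

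\subsection{Proof of Theorem \ref{volterra}$(b)$}
Put $\kappa=1/\alpha$ and $\kappa'=1-\kappa$, so that $0<\kappa'<\kappa$. Let $K$ be a large integer and $L=\log K$. Define a convex function $R$ by $R=0$ on $[0,K]$ and $R'=\kappa kL$ on $[K^k,K^{k+1})$, $k\ge1$. Set
$$\phi(r)=\sup_{x\ge0}\big(x\log r-R(x)\big).$$
Then $\phi=0$ on $[0,1]$, $\phi$ is subharmonic, and $r\phi'(r)=K^k\asymp r^\alpha$ for $K^{\kappa(k-1)}<r<K^{\kappa k}$.

We have $\sup_rr^xe^{-\phi(r)}=e^{R(x)}$, which gives $m_k\lesssim e^{R(k+3/p)}$. For a lower bound, integrate over $[(1-1/k)r,r]$, where $r\ge1$ attains the supremum for $x=k$. It follows that $\log m_k=R(k)+O(\log k)$. Hence $\rho_k\le(m_{2k}/m_k)^{1/k}\lesssim k^\kappa$, and $V$ is compact.

Define $b$ by \eqref{defb} with this $R$, and put $a_k=\exp(b(K^k)-K^{k-1})$. Since $R(K^k)=\kappa L\big((k-1)K^k-\sum_{i=1}^{k-1}K^i\big)$,
\begin{equation}\label{ak}
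0\le(\kappa'k+\kappa)L-K^{-k}\log a_k\le2 .
\end{equation}
The series
$$f(z)=1+\sum_{k\ge1}a_k\frac{z^{K^k}}{(K^k)!}$$
converges in $\Fpf$. As $f(0)=1$, it suffices to show that $f$ is not cyclic.

Put $Z_k=\lambda^{K^k}/a_k$, $X_{-1}=X_0=1$ and $X_k=1+\sum_{i=1}^kZ_i^{-1}$. Define
$$Y_0=1,\qquad Y_{k+1}=-Z_{k+1}X_{k-1}Y_k.$$
Then $Y_1=-Z_1$, and $Y_k=\pm Z_kZ_{k-1}\prod_{i=1}^{k-2}Z_iX_i$ for $k\ge2$. So $Y_k$, $k\ge1$, is a polynomial with exponents in $[K^k,2K^k]$. By induction,
\begin{equation}\label{telescoping}
\text{the polynomial part of }X_k(Y_0+\dots+Y_k)\text{ is }X_{k-1}Y_k,
\end{equation}
and for $k\ge1$ this polynomial is divisible by $\lambda^{K^k}$. Indeed, in passing from $k$ to $k+1$, the term $Z_{k+1}^{-1}Y_{k+1}$ cancels $X_{k-1}Y_k$, while $Z_{k+1}^{-1}(Y_0+\dots+Y_k)$ has no polynomial part.

Write $\sum_kY_k=\sum_jy_j\lambda^j$. Let $k\ge2$ and $t_k=2K^{\kappa'k}$. On $|\lambda|=t_k$, relation \eqref{ak} gives
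$$K^{-i}\log|Z_i|=(\kappa'(k-i)-\kappa)L+\vartheta_i,\qquad0\le\vartheta_i\le3.$$
Hence $|X_i|\le(i+1)e^{K^iL}$ for $i\le k$, and with an absolute constant $C$,
$$\log|Y_k/Z_k|\le K^{k-1}\big(3-(\kappa-\kappa')L\big)+CLK^{k-2}.$$
On $[K^k,2K^k]$ we have $b'\le\log t_k$. For $j$ in this interval, Cauchy's estimate therefore yields
$$|y_j|e^{b(j)}\le e^{K^{k-1}}\max_{|\lambda|=t_k}|Y_k/Z_k|\le e^{-K^{k-1}},$$
provided $K$ is large enough. This is where $\alpha<2$ is used.

By \eqref{coef}, $y(\sum\xi_jz^j/j!)=\sum\xi_jy_j$ is a continuous functional on $\Fpf$, and $y(1)=1$. Let $f_k$ be the partial sum of $f$ of degree $K^k$. Then $y(V^jf_k)$ is the coefficient of $\lambda^j$ in $X_k\sum_iY_i$. By \eqref{telescoping}, it vanishes when $j<K^k$. Letting $k\to\infty$ gives $y(V^jf)=0$ for all $j\ge0$. Thus $f$ is not cyclic.\qed

\medskip
The corners of this $\phi$ can be smoothed by a bounded perturbation, and then $\phi'(r)\to\infty$. The same $f$ and $y$ work for the norm $\sup|f|e^{-\phi}$. So the condition $\phi'\to\infty$ alone does not make $V$ unicellular for that norm either, although it is used in this way in the proof of \cite[Theorem 5.1]{BG}.

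\end{document}
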